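\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\begin{document}

\title{Semiclassical singularities without tuning:\\ a sharp threshold for bifurcations of high order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At a bifurcation of periodic orbits, the trace of a quantum map receives a contribution that diverges like a power of $1/\hbar$. At fixed period this requires the tuning of a parameter. We prove that no tuning is needed once the period reaches $N=\log(1/\hbar)/\log\log(1/\hbar)$, which is shorter than any Ehrenfest time. In every analytic system with one driven degree of freedom, an elliptic fixed point with non-zero twist and typical rotation number has, for all small $\hbar$, satellites of period $n\le(1+o(1))N$ that contribute with the full bifurcation amplitude, of order $(n\hbar)^{-1/2}$. The threshold is sharp, including its constant: in almost every system the largest such contribution up to period $\tau N$ is $\hbar^{-\min(\tau,1)/2+o(1)}$. The proof rests on a uniform approximation whose error is controlled simultaneously in $\hbar$, in the distance to the bifurcation, and in the order of the bifurcation. For the kicked top we transfer the lower bound to the complete trace.
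\end{abstract}

\section{Introduction}

Trace formulae express the traces $\tr F^n$ of a Floquet operator as sums over the classical orbits of period $n$ \cite{Gutz,Tabor}. An isolated orbit enters with an amplitude that does not depend on $J=1/\hbar$. For uniformly hyperbolic dynamics this description has been justified for periods proportional to $\log J$ \cite{Faure,Moy}. In a mixed phase space orbits merge as parameters are varied, and their terms have to be replaced by a common diffraction integral \cite{OH,Sieber,SS}.

Manderfeld and Schomerus \cite{MS} examined the size $J^\nu$ of this integral and the width $J^{-\mu}$ of the parameter interval in which it is felt. For a period-$m$-tupling with $m\ge4$ they give $\nu=\mu=1/2$, and they tested the amplitude exponents numerically on the kicked top for $m\le4$. They also left a question open. Each bifurcation has a small weight in parameter space, but the number of bifurcations grows with the period. Which effect wins? Later work compared bifurcations of different types in parameter-averaged moments \cite{BKS,KP} and studied their effect on the distribution of traces \cite{PE}. The scaling laws used there refer to one bifurcation of fixed order as $J\to\infty$.

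Here we let the order grow with $J$, and answer the question for the bifurcations of an elliptic orbit. Such an orbit has about $n^2$ bifurcations of order at most $n$. With a width $J^{-1/2}$ for each, a typical parameter would feel none of them before $n\approx J^{1/4}$. We show that the true threshold is
\begin{equation}\label{N}
N(J)=\frac{\log J}{\log\log J}.
\end{equation}
Beyond it the exponent $\nu=1/2$ appears at a fixed, typical parameter, for all large $J$. Up to period $\tau N(J)$ the exponent is $\min(\tau,1)/2$ in almost every system.

Some ingredients are known at fixed $m$. The Bessel function that describes a chain of satellites, and the scaling $I^{m/2}$ of their action difference with the action variable $I$ of the chain, go back to Ozorio de Almeida and Hannay \cite{OH} and Sieber \cite{Sieber}; see also \cite{TGU}. These expansions give no control as $m\to\infty$. Classical bounds that are uniform in the period exist near Diophantine invariant circles \cite{MacKay,FL} and near resonant ones \cite{MRT}. They are at best exponential in the period, whereas (\ref{N}) requires a superexponential bound with the exact exponent. To obtain one we adapt the counterterm of R\"ussmann's translated curve method \cite{Russ} to periodic orbits. Our notion of `almost every system', by random Taylor coefficients, follows Kaloshin and Hunt \cite{KH}.

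Section \ref{s2} derives the collective contribution uniformly in the order of the bifurcation. Section \ref{s3} deduces the threshold, and Section \ref{s4} treats the complete trace of the kicked top. We conclude in Section \ref{s5}.

\section{Semiclassical contributions at bifurcations of high order}\label{s2}

\subsection{Setting and result}

Write $z=(q,p)$ with $q=\sqrt{2I}\cos\phi$, $p=-\sqrt{2I}\sin\phi$, and put $\zeta_\pm=\sqrt I\,e^{\pm\ii\phi}$. Let $\Op$ denote Weyl quantisation. We take $F$ to be the propagator over one period of $\Op(H_0+J^{-1}H_1)$, where
\begin{equation}\label{H}
H_0=2\pi\alpha I+\tfrac12 bI^2+R(t,z),\qquad R=O(|z|^5),\qquad H_1(t,z;J)=O(|z|^2).
\end{equation}
Both $H_0$ and $H_1$ are real, of period one and piecewise smooth in $t$. Their $z$-derivatives of each order $\ge2$ are bounded uniformly in $t,z,J$. The remainder $R$ is holomorphic and bounded in a fixed complex neighbourhood of $z=0$. The rotation number $\alpha$ is irrational and the twist $b$ is not zero. The classical map $f$ is the time-one map of $H_0$.

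The form (\ref{H}) is only a choice of frame. Suppose that a Hamiltonian with the same bounds is analytic near an elliptic orbit of period one, with irrational $\alpha$ and non-zero twist. A translation, a linear Floquet transformation and two Birkhoff steps, all periodic in $t$, bring $H_0$ to this form. By Egorov's theorem they are implemented by unitary operators, with corrections that go into $H_1$. A linear term in $H_1$ is removed by a periodic translation of size $1/J$, and a constant term only multiplies $F$ by a phase.

Given $n$, let $l$ be the integer nearest to $n\alpha$, and define
\begin{equation}
m=\frac{n}{\gcd(l,n)},\qquad \varepsilon=2\pi\Big(\alpha-\frac ln\Big),\qquad I_*=-\frac\varepsilon b,\qquad X_*=nI_* .
\end{equation}
Thus $\varepsilon$ is the distance to a period-$m$-tupling. If $I_*>0$, its satellites lie near the circle $I=I_*$. As $n\to\infty$ we have $I_*\to0$ and $m\to\infty$.

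Fix a small constant $c_0$ and call $n$ \emph{resonant} if $|X_*|\le c_0/4$. A \emph{filter} is a family of smooth functions $\chi_n$, supported in $nI\le c_0$ and equal to one for $nI\le2|X_*|$, which are bounded uniformly in $n$ together with all derivatives in $w=\sqrt n\,z$. The collective contribution of the central orbit and its satellites is
\begin{equation}
A_n=\tr\,[F^n\Op(\chi_n)].
\end{equation}
We compare it with
\begin{equation}
B=(-1)^l\,e^{-\ii\pi\,{\rm sgn}(b)/4}\sqrt{\frac{2\pi J}{n|b|}},
\end{equation}
which has the size $J^{1/2}$ found at the bifurcation itself.

To define almost every system, fix any $\rho>0$ and add to $R$ the term
\begin{equation}\label{xi}
\psi_0(z)\sum_{k\ge5}\xi_k\,\rho^k\,{\rm Re}\,\big(\zeta_+e^{-2\pi\ii\alpha t}\big)^k ,\qquad 0\le t<1 .
\end{equation}
The cut-off $\psi_0$ equals one near the origin and is supported in $\rho^2I<1/2$. The $\xi_k$ are independent and uniformly distributed in $[-1,1]$. This perturbation changes neither $\alpha$ nor $b$.

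\begin{theorem}\label{t1}
Let $c_0$ be small enough and $0<\eta\le1/10$. There is $n_0$ such that the following holds for all resonant $n\ge n_0$ and all $J\ge n$.

(a) If $I_*<0$, then $A_n=O(1/|X_*|)$.

(b) If $I_*>0$, then
\begin{equation}\label{tb}
|A_n|=|B|\Big[1+O(X_*)+O\big(\min\{1,JI_*^{m(1/2-\eta)}\}\big)\Big]+O(1/X_*).
\end{equation}

(c) For almost every $\xi$, with $n_0$ depending also on $\xi$, and for $I_*>0$, the fixed points of $f^n$ in the disc $nI\le c_0$ are the origin and two orbits of primitive period $m$. If $\bar S\pm\Delta$ are their actions over $n$ steps, then
\begin{equation}\label{tc}
A_n=Be^{\ii J\bar S}\Big[\mathcal J_0(J\Delta)+O\Big(\frac{X_*}{\sqrt{1+J\Delta}}\Big)\Big]+O(1/X_*),
\end{equation}
where $\mathcal J_0$ is the Bessel function, and
\begin{equation}\label{Delta}
\Delta=I_*^{\,m(1/2+o(1))}\qquad(n\to\infty).
\end{equation}
\end{theorem}

Here and in the proof, the constants in $O(\cdot)$ do not depend on $n$, $J$, $\xi$ or $\eta$. Only the terms $O(1)$ and $O(1/|X_*|)$ in $A_n$ depend on $c_0$ and on the filter. In particular, every term $O(X_*)$ can be made small by the choice of $c_0$. The error $O(1/|X_*|)$ has the size of the Gutzwiller term of the central orbit.

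\subsection{The diffraction integral}

We pass to the frame that rotates with frequency $2\pi l/n$. This is exact in Weyl quantisation. After $n$ periods it produces the factor $(-1)^l$, because $J\Op(I)$ has half-integer spectrum. We then rescale,
\[
w=\sqrt n\,z,\qquad X=nI,\qquad t=nt',\qquad h=n/J.
\]
Now $(-1)^lF^n$ is the propagator over $0\le t'\le1$, with Planck's constant $h$, of $K_0+hK_1$. Here
\begin{equation}\label{K}
K_0=b\,(\tfrac12X^2-X_*X)+n^2R,\qquad K_1=nH_1 ,
\end{equation}
with $R$ and $H_1$ evaluated at the rotated point. For $|w|\le1$,
\begin{equation}\label{Kb}
|\partial_w^k(n^2R)|\le C_kn^{-1/2}|w|^{5-k},\qquad |\partial_w^kK_1|\le C_k|w|^{2-k}.
\end{equation}
On the whole plane, each $w$-derivative of $K_0$ and $K_1$ is $O((1+|w|)^4)$, uniformly in $n$. For $X\le2c_0$ the Hessian of $K_0$ is $O(X+|X_*|)$, so the flow is close to the identity there.

We can therefore use the WKB construction for a propagator without caustics \cite[Ch.~10]{Zw}. Write $w=(q,p)$ for the initial point and $w'=(q',p')$ for its image at $t'=1$; the map $w\mapsto w'$ is $f^n$ in the new variables. Let $\mathcal S(q',p)$ be the generating function given by the Hamilton--Jacobi equation. Up to $O(h^\infty)$ in trace norm, the propagator times $\Op(\chi_n)$ has the kernel
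\[
\frac1{2\pi h}\int e^{\ii(\mathcal S(q',p)-q''p)/h}\,a(q',p;h)\,\dd p
\]
in the variables $(q',q'')$. The amplitude has compact support, and
\[
a=\chi_n(w)\,(\partial q'/\partial q)^{-1/2}\,e^{-\ii\int K_1\dd t'}+O(h).
\]
The construction, and its error estimate by Duhamel's formula, use only $w$-derivatives of the Hamiltonian. They are thus uniform in $n$, despite the rapid dependence on $t'$. Taking the trace and changing the variable $q'$ to $q$, we obtain
\begin{equation}\label{int}
A_n=\frac{(-1)^l}{2\pi h}\int\Psi\,e^{\ii\Phi/h}\,\dd w+O(1),\qquad
\Psi=\chi_n\,(\partial q'/\partial q)^{1/2}\,e^{-\ii\int K_1\dd t'} .
\end{equation}
The phase $\Phi=\mathcal S-q'p$ satisfies
\begin{equation}\label{dPhi}
\dd\Phi=(p'-p)\,\dd q'-(q'-q)\,\dd p .
\end{equation}
Its critical points are the fixed points of $f^n$. At such a point $\Phi/n$ is the action $\int_0^n(I\,\dd\phi-H_0\,\dd t)$, which is the same at all points of an orbit.

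By (\ref{K}) and (\ref{Kb}), $w'$ differs by $O(n^{-1/2}|w|^4)$ from the rotation of $w$ through the angle $b(X-X_*)$. Outside the annulus $|X-X_*|<|X_*|/10$ we therefore have
\[
|\nabla\Phi|\ge c\,|w|\,(X+|X_*|),\qquad |\partial^k\Phi|\le C_k|w|^{2-k}(X+|X_*|)\quad(k\ge1).
\]
So the origin is the only fixed point outside the annulus. Split this region smoothly into dyadic shells $X\approx x$. By the trivial bound, or by two integrations by parts, a shell contributes at most
\[
C\,\frac xh\,\min\Big\{1,\Big(\frac{h}{x|X_*|}\Big)^2\Big\}
\]
to (\ref{int}). The sum over the shells is $O(1/|X_*|)$. If $I_*<0$ the annulus is empty, which proves (a). From now on $I_*>0$.

\subsection{The classical splitting}

Choose an integer $L\ge5/\eta$. By Birkhoff's theorem \cite{SM} there is a real-analytic canonical change of coordinates after which $f$ reads
\[
\zeta_\pm\mapsto e^{\pm\ii\omega(I)}\zeta_\pm+O_L(|z|^L),\qquad \omega(I)=2\pi\alpha+bI+O(I^2),
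\]
with a real polynomial $\omega$. The change has the form $z+O_L(|z|^4)$ and depends only on the Taylor coefficients of $R$ up to degree $L$. Constants that depend on $L$ will always come with a spare power of $I_*$, and are absorbed by increasing $n_0$. From here on $I,\phi$ denote the new polar coordinates, and $Y=I/I_*$.

The main point is that $f$ stays very close to its normal form on a wide complex strip. Define $\sigma$ by
\begin{equation}\label{sigma}
e^{-\sigma}=I_*^{1/2-\eta}.
\end{equation}
For complex $Y,\phi$ with $|Y-1|<1/2$ and $|{\rm Im}\,\phi|<\sigma+3$ we have $cI_*^{1-\eta}\le|\zeta_\pm|\le CI_*^\eta$. The remainder thus changes $\zeta_\pm$ by a relative amount at most $I_*^4$. On this domain $f$ is the member $\lambda=0$ of the family
\begin{equation}\label{fl}
f_\lambda:\quad Y\mapsto Y-I_*^2\lambda+e_1,\qquad \phi\mapsto\phi+\omega(I_*Y)+e_2 .
\end{equation}
The functions $e_i(Y,\phi)$ are holomorphic, $2\pi$-periodic in $\phi$, real for real arguments, and bounded by $I_*^3$. The number $\lambda$ is the counterterm.

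Let $|Y-1|<1/3$, $|\lambda|<1$ and $|{\rm Im}\,\phi|<\sigma+2$. Since $\omega(I_*Y)=2\pi l/n+bI_*(Y-1)+O(I_*^2)$, induction on $k\le n$ gives for the iterates
\begin{equation}\label{it}
Y_k=Y-kI_*^2\lambda+O(kI_*^3),\qquad
\phi_k=\phi+\frac{2\pi kl}n+kI_*\big[b(Y-1)+O(I_*)\big].
\end{equation}
They remain in the domain because $nI_*=X_*$ is small. Hence
\begin{equation}\label{PQ}
P:=\frac{\phi_n-\phi-2\pi l}{X_*}=b(Y-1)+O(I_*),\qquad
Q:=\frac{Y_n-Y}{X_*I_*}=-\lambda+O(I_*).
\end{equation}
By Cauchy's inequalities, the derivative of $(P,Q)$ with respect to $(Y,\lambda)$ is ${\rm diag}(b,-1)+O(I_*)$ for $|Y-1|\le1/4$, $|\lambda|\le1/2$. By contraction, the equations $P=Q=0$ have exactly one solution there,
\[
Y=y(\phi)=1+O(I_*),\qquad \lambda=\Lambda(\phi)=O(I_*).
\]
It is holomorphic and $2\pi$-periodic in $\phi$, and real for real $\phi$. The fixed points of $f^n$ in the annulus correspond to the real zeros of $\Lambda$. Integrating the derivative of $(P,Q)$ along the segment from $(y,\Lambda)$ to $(Y,0)$, and inverting the resulting matrix, we also get
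\begin{equation}\label{LQ}
\Lambda(\phi)=(1+O(I_*))\,Q+O(I_*)\,P\qquad\text{at }\lambda=0 .
\end{equation}
The coefficients in (\ref{LQ}) are holomorphic in $(Y,\phi)$.

The function $\Lambda$ has an exact $m$-fold symmetry. Let $\phi_k$ be the angles along the orbit of $(y(\phi),\phi)$ under $f_{\Lambda(\phi)}$, and define the mean angle
\[
\theta(\phi)=\frac1n\sum_{k=0}^{n-1}\Big(\phi_k-\frac{2\pi kl}n\Big).
\]
By (\ref{it}), $\theta=\phi+O(I_*)$, so $\theta$ is a holomorphic coordinate on the strip $|{\rm Im}\,\theta|\le\sigma$. For real $\phi$ the next point $(Y_1,\phi_1)$ of the orbit is periodic for the same map $f_{\Lambda(\phi)}$. By uniqueness, $Y_1=y(\phi_1)$ and $\Lambda(\phi_1)=\Lambda(\phi)$. It follows that $\theta(\phi_1)=\theta(\phi)+2\pi l/n$. As a function of $\theta$, therefore, $\Lambda$ has the periods $2\pi$ and $2\pi l/n$, and hence the period $2\pi/m$. Shifting the contour in its Fourier coefficients to ${\rm Im}\,\theta=\pm\sigma$ gives
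\begin{equation}\label{Four}
\Lambda=\sum_{k\in\mathbb Z}\Lambda_ke^{\ii km\theta},\qquad |\Lambda_k|\le I_*^{|k|m(1/2-\eta)} .
\end{equation}

\subsection{Integration across the chain}

We return to the part of (\ref{int}) that comes from the annulus. All variables are real again. An estimate $O(\cdot)$ for a function of $Y$ or $\phi$ now includes any fixed number of its derivatives. By (\ref{Kb}) we have $\Psi=1+O(X_*)$ in this sense.

For the components of $w$ we have $\dd p\wedge\dd q=X_*\,\dd Y\wedge\dd\phi$. The map $w\mapsto w'$ displaces $(Y,\phi)$ by $X_*(I_*Q,P)$, with $P,Q$ taken at $\lambda=0$. To first order in the displacement, (\ref{dPhi}) is its contraction with $\dd p\wedge\dd q$. Taylor's formula with integral remainder therefore gives
\begin{equation}\label{dPhi2}
X_*^{-2}\,\dd\Phi=I_*Q\,\big(\dd\phi+O(X_*)\big)-P\,\big(\dd Y+O(X_*)\big).
\end{equation}
In particular $X_*^{-2}\partial_Y\Phi=-b(Y-1)+O(X_*)$. For each $\phi$ there is one critical point in $Y$, at $Y=1+O(X_*)$, and it is uniformly non-degenerate. Let $nW(\phi)$ be the value of $\Phi$ there.

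We apply stationary phase in $Y$, with parameter $X_*^2/h$. The error in the $Y$-integral is $O(h/X_*^2)$; this bound is trivially true if the parameter is less than one. With the prefactor $X_*/2\pi h$ we find
\begin{equation}\label{ring}
A_n=B\int_0^{2\pi}\frac{\dd\phi}{2\pi}\,\big(1+O(X_*)\big)\,e^{\ii JW}+O(1/X_*).
\end{equation}

On the curve $\partial_Y\Phi=0$, Eq.~(\ref{dPhi2}) gives first $P=O(X_*)I_*Q$ and then $\partial_\phi\Phi=X_*^2I_*Q\,(1+O(X_*))$. Together with (\ref{LQ}) this yields
\begin{equation}\label{W}
\frac{\dd W}{\dd\theta}=nI_*^3\,\Lambda\,\big(1+O(X_*)\big).
\end{equation}
Since $W$ is periodic, the right-hand side has mean zero. This controls the one coefficient that (\ref{Four}) leaves open:
\begin{equation}\label{mean}
|\Lambda_0|\le CX_*\sum_{k\ne0}|\Lambda_k| .
\end{equation}
From (\ref{Four}), (\ref{W}) and (\ref{mean}), for large $n$,
\begin{equation}\label{osc}
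\max W-\min W\le I_*^{m(1/2-\eta)} .
\end{equation}
Inserting this into (\ref{ring}) proves (b).

\subsection{The lower bound on the splitting}

For (c) take $\eta=1/10$. For large $n$ we have $m>L$, so the Birkhoff coordinates do not depend on $\xi_m$. We vary $\xi_m$ and keep the other coefficients fixed.

By first-order perturbation theory, $\partial f/\partial\xi_m$ is $Df$ applied to the Hamiltonian vector field of
\[
\Gamma=\rho^m\,{\rm Re}\int_0^1\big(\zeta_+(t)\,e^{-2\pi\ii\alpha t}\big)^m\,\dd t .
\]
Here $\zeta_+(t)$ is the original coordinate along the trajectory that starts at $(Y,\phi)$. For $|Y-1|<1/2$ and $|{\rm Im}\,\phi|<1$, the bracket equals $\sqrt{I_*Y}\,e^{\ii\phi}(1+O(I_*))$. Since $mI_*\le X_*$,
\[
\Gamma=\rho^m(I_*Y)^{m/2}\,{\rm Re}\,\big[e^{\ii m\phi}(1+O(X_*))\big],
\]
where the error term is holomorphic and so has derivatives $O(X_*)$. Put $\gamma=m\rho^mI_*^{m/2-1}$. At real points with $Y=1+O(I_*)$, the $Y$- and $\phi$-components of the vector field are
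\[
-I_*^{-1}\partial_\phi\Gamma=\gamma\,(\sin m\phi+O(X_*)),\qquad I_*^{-1}\partial_Y\Gamma=O(\gamma).
\]

Along the orbit of $(y(\phi),\phi)$ we have $m\phi_k=m\phi+O(X_*)$ modulo $2\pi$. The Jacobian matrix of (\ref{fl}) is $1+O(I_*)$, so a product of at most $n$ such matrices is $1+O(X_*)$. The $n$ steps therefore add coherently:
\[
\partial_{\xi_m}Q=\gamma I_*^{-2}(\sin m\phi+O(X_*)),\qquad \partial_{\xi_m}P=O(\gamma I_*^{-1}).
\]
Differentiating the equations $P=Q=0$, we obtain
\[
\partial_{\xi_m}\Lambda=\gamma I_*^{-2}(\sin m\phi+O(X_*)).
\]
At $\phi=\pi/2m$ this exceeds $\rho^mI_*^{m/2}$, for every $\xi$. Hence the event $|\Lambda(\pi/2m)|<n^{-2}\rho^mI_*^{m/2}$ has probability at most $n^{-2}$. By the Borel--Cantelli lemma it almost surely occurs for only finitely many $n$. Since $n\le1/I_*$, $m\to\infty$ and $I_*\to0$, we conclude that almost surely
\begin{equation}\label{low}
\max_{\phi\in\mathbb R}|\Lambda|\ge I_*^{m(1/2+o(1))}.
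\end{equation}

By (\ref{Four}) the harmonics with $|k|\ge2$ add up to $O(I_*^{4m/5})$. So (\ref{mean}) and (\ref{low}) force $|\Lambda_1|\ge I_*^{m(1/2+o(1))}$, and the first harmonic dominates. In the variable $x=m\theta+\arg\Lambda_1$, Eq.~(\ref{W}) becomes
\begin{equation}\label{Wx}
\frac{\dd W}{\dd x}=\Delta_1\big(\cos x+O(X_*)\big),\qquad \Delta_1=\frac{2nI_*^3|\Lambda_1|}m ,
\end{equation}
and the error estimate includes derivatives in $x$.

Thus $W$ has exactly $m$ maxima and $m$ minima, which are the zeros of $\Lambda$. The map $f$ shifts them by $2\pi l/n$ in $\theta$. So the maxima form one orbit and the minima another, and the critical values of $W$ are exactly the two actions $\bar S\pm\Delta$. Integrating (\ref{Wx}) between neighbouring critical points gives $\Delta=\Delta_1(1+O(X_*))$. This is the lower bound in (\ref{Delta}). The upper bound follows from (\ref{osc}), which holds for every $\eta$, while $\Delta$ does not depend on $\eta$.

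Finally, $(W-\bar S)/\Delta=\sin x+O(X_*)$, and this function has the critical values $\pm1$ exactly. By the Morse lemma it equals $\sin\vartheta$ for a coordinate $\vartheta=x+O(X_*)$, again with derivatives. The integral in (\ref{ring}) is then
\[
\frac{e^{\ii J\bar S}}{2\pi m}\int_0^{2\pi m}\big(1+O(X_*)\big)\,e^{\ii J\Delta\sin\vartheta}\,\dd\vartheta .
\]
The main term gives $\mathcal J_0(J\Delta)$. Van der Corput's lemma, applied on each of the $m$ periods, bounds the rest by $CX_*(1+J\Delta)^{-1/2}$. This proves (\ref{tc}) and completes the proof of Theorem \ref{t1}.

\section{Range versus proliferation}\label{s3}

Equation (\ref{tc}) reduces to two Gutzwiller terms only when $J\Delta\gg1$. By (\ref{Delta}), the contribution keeps its size $(J/n)^{1/2}$ out to
\[
|\varepsilon|=J^{-(2+o(1))/m}
\]
on the side where the satellites are real. The exponent $\mu=1/2$ describes only their separation from the central orbit. Since rationals with denominators up to $m$ have spacing about $m^{-2}$, one expects the ranges to overlap when $m\log m\approx\log J$. We now prove this.

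Call $\alpha$ \emph{typical} if for each $\kappa>0$ there is $c>0$ such that $|n\alpha-l|\ge cn^{-1-\kappa}$ for all integers $l$ and $n\ge1$. Almost every real number is typical.

\begin{theorem}\label{t2}
Let $\alpha$ be typical.

(a) For every system (\ref{H}), every $\tau>1$ and all large $J$, there is a resonant $n\le\tau N(J)$, with $X_*\to0$ as $J\to\infty$, such that for every filter
\[
|A_n|=(1+o(1))\sqrt{\frac{2\pi J}{n|b|}} .
\]

(b) Let $M_\tau(J)$ be the maximum of $|A_n|$ over resonant $n$ with $n_0\le n\le\tau N(J)$ and over inverse Planck's constants in $[J,2J]$. For almost every $\xi$ and every $\tau>0$,
\begin{equation}\label{law}
\lim_{J\to\infty}\frac{\log M_\tau(J)}{\log J}=\frac12\min(\tau,1).
\end{equation}
\end{theorem}

The window $[J,2J]$ serves only to avoid the zeros of $\mathcal J_0$. To cover all large $J$, we need good reduced fractions with a denominator of prescribed size.

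\begin{lemma}
Let $\alpha$ be typical and $0<\kappa<1/2$. For large $D$ and either sign there are coprime integers $l,n$ with
\[
(1-\kappa)D\le n\le D,\qquad 0<\pm(n\alpha-l)\le D^{\kappa-1}.
\]
\end{lemma}

\begin{proof}
The inequalities define a parallelogram of area $\kappa D^\kappa$. Take consecutive convergents $p_1/q_1$, $p_2/q_2$ of $\alpha$ with $q_1\le D^{1-\kappa/2}<q_2$. Then $|q_i\alpha-p_i|\le D^{\kappa/2-1}$, and $q_i=D^{1-\kappa/2+o(1)}$ because $\alpha$ is typical. The two forms
\[
np_i-lq_i=q_i(n\alpha-l)-n(q_i\alpha-p_i)
\]
are unimodular coordinates on $\mathbb Z^2$. On the parallelogram they are bounded by $E=D^{\kappa/2+o(1)}$. For $d\le E$ the parallelogram therefore contains $\kappa D^\kappa/d^2+O(E/d)$ points of $d\mathbb Z^2$, and for $d>E$ it contains none. By M\"obius inversion it contains $6\kappa D^\kappa/\pi^2+O(E\log E)$ coprime pairs. This number is positive for large $D$.
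\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $D=\tau N(J)$, so that $D\log D=(\tau+o(1))\log J$. For every $n\le D$ we have $1/|X_*|\le Cn^2=J^{o(1)}$.

Take $n$ from the lemma, with the sign that makes $I_*>0$. Then $m=n\ge(1-\kappa)D$, $I_*\le CD^{\kappa-2}$ and $X_*\to0$. For large $J$ this gives
\begin{equation}\label{good}
I_*^{m/2}\le J^{-(1-2\kappa)\tau}.
\end{equation}
If $\tau>1$, choose $\kappa$ and $\eta$ with $(1-2\eta)(1-2\kappa)\tau>1$. Then $JI_*^{m(1/2-\eta)}\to0$, and (\ref{tb}) proves (a).

For the lower bound in (b) use the same $n$. There is $c>0$ such that the maximum of $|\mathcal J_0|$ on $[x,2x]$ is at least $c(1+x)^{-1/2}$ for all $x>0$. Since $X_*\to0$, Eq.~(\ref{tc}) gives
\[
M_\tau(J)\ge c\,n^{-1/2}\min(J,1/\Delta)^{1/2}-J^{o(1)}.
\]
By (\ref{Delta}) and (\ref{good}), $1/\Delta\ge J^{(1-2\kappa)\tau-o(1)}$, and $\kappa$ is arbitrary.

For the upper bound consider any resonant $n$ with $n_0\le n\le D$. If $I_*<0$, then $|A_n|\le J^{o(1)}$. If $I_*>0$, then (\ref{tc}) gives $|A_n|\le C\min(J,1/\Delta)^{1/2}+J^{o(1)}$. We have $m\le n$ and $I_*\ge n^{-2-o(1)}$. So (\ref{Delta}) yields
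\[
\log(1/\Delta)\le(1+o(1))\,D\log D=(\tau+o(1))\log J,
\]
which proves (\ref{law}).
\end{proof}

\section{Results for the kicked top}\label{s4}

So far a filter in phase space has isolated one group of orbits. We now show for the kicked top that the remaining orbits cannot cancel its contribution. After a cyclic rearrangement, which leaves all traces unchanged, the Floquet operator of \cite{MS} for spin $j$ is
\begin{equation}\label{top}
F=e^{-\ii\alpha_1\hat J_z}\,e^{-\ii\beta\hat J_y}\,e^{-\ii\alpha_2\hat J_x}\,
e^{-\ii k_2\hat J_x^2/2J}\,e^{-\ii k_1\hat J_z^2/2J},\qquad J=j+\tfrac12 .
\end{equation}
Let the unit vector $\mathbf e$ be a fixed point of the classical map, and put
\[
F_s=\exp(\ii s\,\mathbf e\cdot\hat{\mathbf J}/J)\,F .
\]
This is again a kicked top. It has the same torsions, and its rotation differs by the classically negligible angle $s/J$.

\begin{theorem}\label{t3}
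Let $\mathbf e$ be elliptic, with typical rotation number and twist $b\ne0$. There is a rapidly decreasing function $g$, independent of $j$, with the following property. For every $\tau>1$ and all large $j$ there is $n\le\tau N(J)$ such that
\begin{equation}\label{full}
\int|\tr F_s^n|\,|g(s)|\,\dd s\ \ge\ (1-o(1))\sqrt{\frac{2\pi J}{n|b|}} .
\end{equation}
\end{theorem}

\begin{proof}
The idea is that a Fourier filter in $s$ acts as a filter in phase space. The operator $\hat G=1-\mathbf e\cdot\hat{\mathbf J}/J$ has the positive eigenvalues $G_k=(k+\frac12)/J$, $0\le k\le2j$. Let $c_1$ be small. Take a smooth function
\[
\chi(x)=\int g(s)\,e^{-\ii sx}\,\dd s
\]
that is supported in $|x|<c_1$ and equals one near $x=0$. The left-hand side of (\ref{full}) is at least $|T|$, where, in the eigenbasis of $\hat G$,
\[
T=\int g(s)\,\tr\,(Fe^{-\ii s\hat G})^n\,\dd s
=\sum_{k_1,\dots,k_n}\chi(G_{k_1}+\dots+G_{k_n})\,F_{k_1k_2}\cdots F_{k_nk_1}.
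\]
By positivity, only states with $G_k<c_1$ occur in this sum. Choose a smooth function $0\le\psi\le1$ that equals one on $[0,c_1]$ and is supported in $|x|<2c_1$. Without changing $T$ we may replace $e^{-\ii s\hat G}$ by $v_s(\hat G)$, where $v_s(x)=e^{-\ii sx}\psi(x)$.

Next we pass to the plane. Use a periodically moving frame in which the trajectory through $\mathbf e$ rests at the north pole. The Hamiltonian remains a quadratic polynomial in $\hat{\mathbf J}/J$. Identify the eigenstates of $\hat G$ with oscillator states. Then $\hat G=\Op(I)$ and $\hat J_+=(2j-\hat a^\dagger\hat a)^{1/2}\hat a$ \cite{HP}. Multiply the Hamiltonian on both sides by a smooth function of $\hat G$ that equals one on $[0,1]$ and vanishes beyond $3/2$. By the functional calculus \cite{DS}, the result is a Weyl operator whose principal symbol near the origin is the classical Hamiltonian of the top.

Trajectories that start in $I\le2c_1$ stay in $I<1/2$ during one period. By Egorov's theorem and Duhamel's formula, the truncation therefore changes $F\psi(\hat G)$, and hence $T$, by $O(J^{-\infty})$. Now conjugate to the frame (\ref{H}). The operator $\hat G$ acquires a smooth principal symbol $G$ with $cI\le G\le CI$.

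For functions supported in a fixed compact set, Egorov's theorem, the composition formula and the functional calculus \cite{Zw,DS} give the trace-norm estimates
\begin{align*}
\big\|\Op(u)\,F\,\Op(v)-F\,\Op\big((u\circ f)\,v\big)\big\|_{\rm tr}&\le C\,\|u\|_{C^r}\|v\|_{C^r},\\
\big\|v_s(\hat G)-\Op(v_s\circ G)\big\|_{\rm tr}&\le C\,(1+|s|)^r,
\end{align*}
for some fixed $r$. We apply them $n$ times. The errors only add, because $\|Fv_s(\hat G)\|\le1$. The symbols that occur have $C^r$ norm at most $C^n(1+|s|)^r$. Hence
\[
\Big\|\big(Fv_s(\hat G)\big)^n-F^n\Op\Big(\prod_{k=0}^{n-1}v_s\circ G\circ f^k\Big)\Big\|_{\rm tr}\le C^n(1+|s|)^{2r}.
\]
For $n\le\tau N(J)$ we have $C^n=J^{o(1)}$. Integration over $s$ then gives
\[
|T|=\big|\tr\,[F^n\Op(\chi_n)]\big|+O(J^{o(1)}),\qquad
\chi_n=\chi\Big(\sum_{k=0}^{n-1}G\circ f^k\Big).
\]

Take $n$ from Theorem \ref{t2}(a). It remains to check that $\chi_n$ is a filter. Where $\chi_n\ne0$, some iterate has $G<c_1/n$. Since $|I\circ f-I|\le CI^{5/2}$ near the origin, the values of $I$ at all $n$ iterates then agree within a factor of two. The same is true when $nI$ is small at the initial point. In both cases the argument of $\chi$ is comparable to $nI$. So for small $c_1$ the support of $\chi_n$ lies in $nI\le c_0$, and $\chi_n=1$ on a fixed disc $nI\le c_2$. This disc contains $nI\le2X_*$, because $X_*\to0$.

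In the variable $w$, each $f^k$ with $k\le n$ is a rotation composed with the flow of $K_0$, and $nG$ has bounded derivatives. Thus $\chi_n$ has bounded derivatives. Theorem \ref{t2}(a) now gives (\ref{full}).
\end{proof}

The hypotheses hold in the family studied in \cite{MS}, where $\alpha_1=0.8$, $\beta=1$, $\alpha_2=0.3$, $k_1=k$ and $k_2=k/10$. At $k=0$ the map is a rotation through the angle $1.19\ldots$ about $\mathbf e\approx(-0.11,\,0.87,\,0.48)$. This angle has no resonance of order four or less. To first order in $k$, the normal form through order $I^2$ is obtained by averaging the torsion Hamiltonian $\frac k2(z^2+x^2/10)$ over rotations about $\mathbf e$, where $(x,y,z)$ is the point on the sphere. With $I=1-\mathbf e\cdot(x,y,z)$, the addition theorem for the Legendre polynomial $P_2$ gives the average
\[
{\rm const}+k\,d\,(-I+\tfrac12I^2),\qquad d=P_2(e_z)+\tfrac1{10}P_2(e_x).
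\]
Both terms of $d$ are negative, since $e_z^2$ and $e_x^2$ are less than $1/3$. So $\alpha$ and $b$ have non-zero derivatives at $k=0$. As long as this fixed point stays elliptic, $\alpha$ is analytic and $b$ is meromorphic in $k$. Theorem \ref{t3} therefore applies for almost every $k$ on the whole elliptic branch.

\section{Conclusions}\label{s5}

We have extended the power law $\hbar^{-1/2}$ from a single tuned bifurcation to the whole sequence of bifurcations of an elliptic orbit, with errors that are uniform in their order. For this sequence the competition raised in \cite{MS} is decided at the period $\log J/\log\log J$, beyond which proliferation wins. From then on a typical parameter is always within the range of some bifurcation, whose satellites cannot be treated as isolated orbits. This happens in every analytic system with such an orbit, and before any time $c\log J$. For the kicked top, (\ref{full}) implies that the mean of $|\tr F^n|^2$ over a parameter window of width of order $\hbar$ is already at least of order $J/n$. Random-matrix theory would give a value of order $n$.

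The results have two limitations. The upper bound in (\ref{law}) concerns one elliptic orbit and its nearest chain of satellites, in almost every system. We have not proved it for the complete trace, which would require a bound on the degeneracy of all orbits of period $n$, nor for the kicked top itself. Also, the threshold is asymptotic, and we give no rate for the terms $o(1)$. Whether other orbits of a typical mixed system can produce a power of $1/\hbar$ at still shorter periods remains open.

\begin{thebibliography}{99}
\bibitem{Gutz} M.~C.~Gutzwiller, J. Math. Phys. \textbf{12}, 343 (1971).
\bibitem{Tabor} M.~Tabor, Physica D \textbf{6}, 195 (1983).
\bibitem{Faure} F.~Faure, Ann. Inst. Fourier \textbf{57}, 2525 (2007).
\bibitem{Moy} J.~Moy, \emph{A long time Gutzwiller trace formula for perturbations of Schr\"odinger operators near Anosov energy levels}, arXiv:2610.09046.
\bibitem{OH} A.~M.~Ozorio de Almeida and J.~H.~Hannay, J. Phys. A \textbf{20}, 5873 (1987).
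\bibitem{Sieber} M.~Sieber, J. Phys. A \textbf{29}, 4715 (1996).
\bibitem{SS} H.~Schomerus and M.~Sieber, J. Phys. A \textbf{30}, 4537 (1997).
\bibitem{MS} C.~Manderfeld and H.~Schomerus, \emph{Semiclassical singularities from bifurcating orbits}, arXiv:chao-dyn/9911024.
\bibitem{BKS} M.~V.~Berry, J.~P.~Keating and H.~Schomerus, Proc. R. Soc. Lond. A \textbf{456}, 1659 (2000).
\bibitem{KP} J.~P.~Keating and S.~D.~Prado, \emph{Orbit bifurcations and the scarring of wavefunctions}, arXiv:nlin/0010022.
\bibitem{PE} P.~Pollner and B.~Eckhardt, Europhys. Lett. \textbf{53}, 703 (2001).
\bibitem{TGU} S.~Tomsovic, M.~Grinberg and D.~Ullmo, Phys. Rev. Lett. \textbf{75}, 4346 (1995).
\bibitem{MacKay} R.~S.~MacKay, Nonlinearity \textbf{5}, 161 (1992).
\bibitem{FL} C.~Falcolini and R.~de la Llave, J. Stat. Phys. \textbf{67}, 609 (1992).
\bibitem{MRT} P.~Mart\'{\i}n, R.~Ram\'{\i}rez-Ros and A.~Tamarit-Sariol, \emph{On the length and area spectrum of analytic convex domains}, arXiv:1410.1623.
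\bibitem{Russ} H.~R\"ussmann, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II, 67 (1970).
\bibitem{KH} V.~Yu.~Kaloshin and B.~R.~Hunt, Ann. of Math. \textbf{165}, 89 (2007).
\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis} (AMS, Providence, 2012).
\bibitem{SM} C.~L.~Siegel and J.~K.~Moser, \emph{Lectures on Celestial Mechanics} (Springer, Berlin, 1971).
\bibitem{HP} T.~Holstein and H.~Primakoff, Phys. Rev. \textbf{58}, 1098 (1940).
\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999).
\end{thebibliography}

\end{document}
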